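# Macroscopic observables in arbitrary states: the optimal coarseness for classical behavior

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study coarse-grained measurements of averages of few-body quantities over $N$ quantum systems. We call their statistics classical when the outcomes are distributed as the expectation values of an unknown state, blurred only by the noise of the apparatus. Poulin argued that uniform one-body averages behave in this way in the absence of large-scale entanglement. We prove it for every state, and for interacting observables that may vary from place to place, and we find the optimal coarseness. The familiar scale $N^{-1/2}$ suffices when at most $\sqrt N$ independent observables are accessible, but not in general. A coarseness $\sigma\gg N^{-2/5}$ always suffices. The exponent $2/5$ cannot be improved, even for short-range observables on the cubic lattice. The proof rests on a tradeoff between fluctuations and disturbance that holds for all states.

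## I. Overview

A macroscopic observable is an average over a large number $N$ of quantum systems. The magnetization is the simplest example. Others, such as a Fourier component of the energy density, involve several systems at a time and are not uniform in space. These quantities do not commute, yet we treat them as having definite values which a noisy apparatus merely reads. We determine how coarse the apparatus must be for this picture to hold in every state.

Poulin [1] studied uniform one-body averages. He bounded the infidelity caused by a measurement of coarseness $\sigma$ on identically prepared systems by a multiple of $\ln(N\sigma^2)/N\sigma^2$. Building on work of Halliwell [2], he then argued that sequences of such measurements act as if they revealed an unknown state without disturbing it. His condition is $\sigma\gg\sqrt{\xi/N}$, where entanglement extends over $\xi$ systems, and he asked whether it is optimal.

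The tradeoff for product states has since been sharpened and extended to long sequences [3–5]. Beyond product states, Kofler and Brukner [6] obtained a classical description of a large spin for $\sigma\gg N^{-1/2}$. Ramanathan *et al.* [7] derived local models for averages from monogamy. Gallego and Dakić [8,9] found Bell and Leggett–Garg violations at $\sigma\sim N^{-1/2}$, and asked whether quantum effects survive at a coarser scale. Ogata [10] proved, without a rate, that a fixed number of translation-invariant averages are asymptotically close to commuting operators. Herrera [11] gave a rate for the magnetization of qubits. Optimal finite de Finetti theorems [12] concern permutation-invariant states. None of these results gives the required coarseness for interacting observables whose number grows with $N$.

We show that, when $m\ge2$ independent observables are accessible, this coarseness is in the worst case of order

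$$
\sigma_*=\begin{cases}N^{-1/2}, & m\le N^{1/2},\\ m^{1/3}N^{-2/3}, & N^{1/2}\le m\le N^{4/5},\\ N^{-2/5}, & m\ge N^{4/5}.\end{cases}\tag{1}
$$

Every state has a single classical model for all sequences of $n$ measurements with $\sigma\gg\sqrt n\,\sigma_*$. The first line is the expected scale, and it contains Poulin's setting with no condition on $\xi$. To our knowledge the other two regimes are new.

Section II defines the observables and the classical models. Section III states and proves the main bound. The model is built by weakly measuring only the collective modes with large fluctuations. This adapts an idea of Eldan [13] for classical measures. Removing quantum correlations by a small measurement is also the method of Ref. [14], and covariance matrices are used to identify anomalous fluctuations in Ref. [15].

Section IV gives matching lower bounds. The obstruction is the small energy cost of breaking a continuous symmetry in a finite grain, known from Anderson's tower of states [16,17]. Sections V and VI return to Poulin's questions on exchangeability and consistent histories. Two technical computations are left to the Appendix.

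## II. Definitions

As in Ref. [1], the $N$ systems are called *molecules* and together form the *sample*. Each has dimension $d$. For a state $\omega$ we write $\omega(B)=\mathrm{Tr}\{\omega B\}$, and for Hermitian operators

$$
\mathrm{Cov}_\omega(B,B')=\tfrac12\omega(BB'+B'B)-\omega(B)\omega(B'),\qquad \mathrm{Var}_\omega B=\mathrm{Cov}_\omega(B,B).
$$

Classical averages are denoted by $\mathsf E$.

### A. Macroscopic observables

Fix an integer $k$. The geometry of the sample is given by weights $w_\Lambda\ge0$ on the nonempty sets $\Lambda$ of at most $k$ molecules, with $\sum_{\Lambda\ni x}w_\Lambda\le1$ for every molecule $x$. A *macroscopic observable* is an operator

$$
A=\frac1N\sum_\Lambda w_\Lambda a_\Lambda ,\tag{2}
$$

where $a_\Lambda$ is Hermitian, acts on $\Lambda$, and has norm at most one. This covers lattices, summable long-range couplings and mean-field couplings.

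The observer has access to some set of these observables, possibly all of them. We write $m$ for the dimension of the real span of the corresponding lists $(a_\Lambda)$. Ref. [1] is the case $k=1$, with unit weights and the same operator on every molecule, so that $m=d^2$.

The letter $C$ denotes constants that depend only on $d$ and $k$. The letter $c$ denotes positive numerical constants. Both may change from line to line.

### B. Histories and classical models

A measurement of $A$ with coarseness $\sigma$ has the Kraus operators

$$
K_y=(2\pi\sigma^2)^{-1/4}\exp\{-(y-A)^2/4\sigma^2\},\qquad y\in\mathbb R .
$$

The Gaussian type measurement of Ref. [1] consists of $d$ commuting measurements of this kind.

A *family of histories* $\mathcal F$ is a fixed sequence of measurements of accessible observables $A_1,\dots,A_n$, with coarsenesses $\sigma_1,\dots,\sigma_n$. Its *precision* is $\sum_j\sigma_j^{-2}$. We write $P_{\mathcal F}(\rho)$ for the distribution of the outcomes when the initial state is $\rho$.

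Let $Q_{\mathcal F}(\omega)$ be the distribution of independent Gaussian variables with means $\omega(A_j)$ and variances $\sigma_j^2$. A *classical model* is a probability distribution $\mu$ over states $\omega$ of the sample. In such a model every $A$ has the definite value $\omega(A)$, and measurements read this value without changing it. The error of the best model is

$$
\Delta_S(\rho)=\inf_\mu\ \sup_{\mathcal F}\ \Big\|P_{\mathcal F}(\rho)-\int Q_{\mathcal F}(\omega)\,d\mu(\omega)\Big\|_{\rm TV}.\tag{3}
$$

The supremum is over all families of precision at most $S$. The total variation distance is the largest difference in the probability of an event.

### C. Modes

For each $\Lambda$, choose a Hilbert–Schmidt orthonormal basis $f_{\Lambda,l}$ of the Hermitian operators on $\Lambda$. For $\alpha=(\Lambda,l)$, put $w_\alpha=w_\Lambda$ and $F_\alpha=\sqrt{w_\alpha}f_{\Lambda,l}$. Write $\alpha\sim\beta$ when the two sets intersect. Then

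$$
\|F_\alpha\|\le\sqrt{w_\alpha},\qquad \sum_{\beta\sim\alpha}w_\beta\le C,\qquad \sum_\alpha w_\alpha\le CN.\tag{4}
$$

A real vector $\mathbf h$ defines the *mode* $F(\mathbf h)=\sum_\alpha h_\alpha F_\alpha$. The observable (2) equals $F(\mathbf a)$ with $a_\alpha=\sqrt{w_\alpha}\,\mathrm{Tr}\{a_\Lambda f_{\Lambda,l}\}/N$, so

$$
|a_\alpha|\le C\sqrt{w_\alpha}/N,\qquad |\mathbf a|^2\le C/N.\tag{5}
$$

Let $\Pi$ be an orthogonal projector of rank $r$ on the space of coefficient vectors. Take an orthonormal basis $\mathbf g_i$ of its range, set $G_i=F(\mathbf g_i)$, and define

$$
\mathcal D(B)=\sum_i[G_i,[G_i,B]],\qquad \Gamma(B)=\sum_i[G_i,B]^\dagger[G_i,B].
$$

Appendix A shows that, for every $\mathbf h$ and every macroscopic $A$,

$$
\|\Gamma(F(\mathbf h))\|\le C|\mathbf h|^2,\qquad \|\mathcal D(A)\|\le Cr/N.\tag{6}
$$

If in addition $|\Pi_{\alpha\beta}|\le\sqrt{w_\alpha w_\beta}/\kappa$ for all $\alpha,\beta$, then

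$$
\|\mathcal D(F(\mathbf h))\|\le C\sqrt N\,|\mathbf h|/\kappa.\tag{7}
$$

## III. Macroscopic measurements on arbitrary states

The tradeoff of Ref. [1] is stated in terms of fidelity. It cannot extend to all states, since even a very coarse measurement destroys a superposition of opposite magnetizations. We therefore measure disturbance by its effect on macroscopic statistics. The main result is the following.

*For every state $\rho$, every choice of weights and accessible observables, and $1\le S\le N$,*

$$
\Delta_S(\rho)\le C\epsilon,\qquad \epsilon=\frac{\kappa_*S}{N},\qquad \kappa_*=\max\Big\{1,\ \min\Big(\frac{m^{1/2}}{S^{1/4}},\frac{N^{1/3}}{S^{1/6}}\Big)\Big\}.\tag{8}
$$

*In particular $\Delta_S(\rho)\le C\,S^{5/6}N^{-2/3}$, whatever the value of $m$.*

Setting $\epsilon=1$ and $S=\sigma_*^{-2}$ gives Eq. (1).

The proof has three steps. We first suppress the fluctuations by an auxiliary measurement. We then show that histories hardly notice this measurement. Finally, we show that states with small fluctuations give classical histories. The auxiliary measurement only serves to define $\mu$, and the observer does not perform it.

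### A. Fluctuations versus disturbance

*For every $\rho$ and every $\kappa\ge1$, there is a measurement whose random post-measurement state $\omega$ satisfies, for all accessible $A$,*

$$
\mathsf E\,\mathrm{Var}_\omega A\le C\Big(\frac\kappa N+\delta^2\Big),\qquad |\mathsf E\,\omega(A)-\rho(A)|\le C\delta,\qquad \delta=\min\Big(\frac m{\kappa N},\frac1{\kappa^2}\Big).\tag{9}
$$

We begin by choosing the modes to be measured.

If $m\le N/\kappa$, let $\Pi$ project on the span of the vectors $\mathbf a$ of the accessible observables. Then $r\le m$.

If $m>N/\kappa$, consider the positive semidefinite matrix $\Sigma_{\alpha\beta}=\mathrm{Cov}_\rho(F_\alpha,F_\beta)$. Let $\Pi$ project on its eigenvectors with eigenvalue above $\kappa$. Since $\kappa\Pi\le\Sigma$, we have $\Pi_{\alpha\alpha}\le w_\alpha/\kappa$. Hence $r\le CN/\kappa$ and $|\Pi_{\alpha\beta}|\le\sqrt{w_\alpha w_\beta}/\kappa$, so Eq. (7) applies.

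In both cases $r\le C\kappa N\delta$.

Now monitor all the $G_i$ continuously for a time $1/\kappa$. The conditional state $\omega_t$ and the records $R_i$ obey the filtering equations

$$
d\omega_t(B)=-\tfrac18\omega_t(\mathcal DB)\,dt+\sum_i\mathrm{Cov}_{\omega_t}(B,G_i)\,dW_i,\qquad dR_i=\omega_t(G_i)\,dt+dW_i .\tag{10}
$$

Here $\omega_0=\rho$, $R_i(0)=0$, and the $W_i$ are independent Brownian motions. In finite dimension these equations have a solution with values in the set of states, whether or not the $G_i$ commute [18]. We take $\omega=\omega_{1/\kappa}$. Averaging Eq. (10) gives

$$
|\mathsf E\,\omega(B)-\rho(B)|\le\|\mathcal DB\|/8\kappa\tag{11}
$$

for every Hermitian $B$. With Eq. (6), this proves the second inequality in (9).

For the first inequality, split $A$ into $A^\parallel=F(\Pi\mathbf a)=\sum_ib_iG_i$ and $A^\perp=A-A^\parallel$. Define an interpolating observable, an estimate of it, and the mean square error:

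$$
B_t=A^\perp+\kappa tA^\parallel,\qquad e_t=\rho(A^\perp)+\kappa\sum_ib_iR_i(t),\qquad u(t)=\mathsf E\,\omega_t\big((B_t-e_t)^2\big).
$$

Since $B_{1/\kappa}=A$, we have $\mathsf E\,\mathrm{Var}_\omega A\le u(1/\kappa)$. Both choices of $\Pi$ give

$$
u(0)\le\kappa|\mathbf a|^2,\qquad \|\Gamma(B_t)\|\le C|\mathbf a|^2,\qquad \|\mathcal DB_t\|\le C\kappa\delta.\tag{12}
$$

Indeed, $B_t$ is a mode whose coefficient vector has length at most $|\mathbf a|$, which gives the middle bound. In the first case $A^\perp=0$, and the last bound follows from Eq. (6). In the second case $\Sigma\le\kappa$ on the kernel of $\Pi$, and the last bound follows from Eqs. (5) and (7).

Apply Itô's formula to $\omega_t(B_t^2)-2e_t\omega_t(B_t)+e_t^2$. The terms $\pm2\kappa e_t\omega_t(A^\parallel)$ cancel. The other drift terms that are linear in $\kappa$ add up to

$$
\kappa\,\omega_t(\{A^\parallel,B_t\})-2\kappa\,\omega_t(A^\parallel)\omega_t(B_t)-2\kappa\,\mathrm{Cov}_{\omega_t}(B_t,A^\parallel)=0 .
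$$

Using $\mathcal D(B^2)=\{\mathcal DB,B\}-2\Gamma(B)$, we are left with

$$
u'(t)=\kappa^2|\mathbf b|^2+\tfrac14\mathsf E\,\omega_t(\Gamma(B_t))-\tfrac18\mathsf E\,\omega_t(\{\mathcal DB_t,B_t-e_t\}).
$$

We have $|\mathbf b|\le|\mathbf a|$ and $\kappa\ge1$. Eqs. (5) and (12) and the Cauchy–Schwarz inequality therefore give

$$
u'(t)\le C\kappa^2/N+C\kappa\delta\sqrt{u(t)}.
$$

The maximum $\bar u$ of $u$ on $[0,1/\kappa]$ thus satisfies $\bar u\le C\kappa/N+C\delta\sqrt{\bar u}$. It follows that $\bar u\le C(\kappa/N+\delta^2)$, which completes the proof of (9).

### B. Sensitivity of histories

The operators $K_y$ arise by coupling the sample to a pointer through $e^{-ipA}$ and reading the position of the pointer. The momentum $p$ is Gaussian with variance $1/4\sigma^2$. We describe the $n$ pointers by the $L^2$ space of the Gaussian distribution of $(p_1,\dots,p_n)$, so their initial state is the constant function $1$. A family of histories is then the isometry

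$$
V:\Psi\mapsto e^{-ip_nA_n}\cdots e^{-ip_1A_1}\Psi ,
$$

followed by a measurement of the pointers alone. Every event has a POVM element $E=V^\dagger\Theta V$, where $\Theta$ is a projector acting on the pointers.

We realize the $p_j$ as the increments of a Brownian motion $W$ over consecutive intervals of lengths $1/4\sigma_j^2$. With $A(\tau)=A_j$ on the $j$th interval, the product above is the final value of the unitary process

$$
dU_\tau=\big(-iA\,dW-\tfrac12A^2d\tau\big)U_\tau,\qquad U_0=1.\tag{13}
$$

The total time is at most $S/4$. For random vectors we write $\|\cdot\|_2=(\mathsf E\|\cdot\|^2)^{1/2}$.

Appendix B shows that, for $1\le S\le N$,

$$
\|\mathcal D(E)\|\le C\,(S+r\sqrt S)/N.\tag{14}
$$

It also shows that, for any macroscopic observable $G$ and unit vector $\Psi$,

$$
\|[G,U_\tau]\Psi\|_2\le C\sqrt S/N,\qquad \|[G,[G,E]]\|\le CS/N^2.\tag{15}
$$

It is essential that the rank $r$ multiplies $\sqrt S$ in Eq. (14), and not $S$. Bounding the modes one at a time would lose this. Inserting Eq. (14) into Eq. (11) gives

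$$
\|P_{\mathcal F}(\rho)-\mathsf E\,P_{\mathcal F}(\omega)\|_{\rm TV}\le C\Big(\frac S{\kappa N}+\delta\sqrt S\Big).\tag{16}
$$

### C. States with small fluctuations

*For every state $\omega$ and every family of precision at most $S$, with $1\le S\le N$,*

$$
\|P_{\mathcal F}(\omega)-Q_{\mathcal F}(\omega)\|_{\rm TV}\le\sum_j\frac{\mathrm{Var}_\omega A_j}{\sigma_j^2}+C\frac{S^2}{N^2}.\tag{17}
$$

Let $\Psi$ purify $\omega$. Replace each $A_j$ by $\hat A_j=A_j-\omega(A_j)$. This shifts the outcomes and changes $U_\tau$ by a phase. The distribution $Q_{\mathcal F}(\omega)$ is then the one obtained by reading the pointers in their initial state.

Put $\varphi_\tau=U_\tau\Psi-\Psi$ and $z_\tau=\langle\Psi|\varphi_\tau\rangle$, and drop the subscript at the final time. The final state of the pointers differs from the initial one by $|1\rangle\langle z|+|z\rangle\langle1|$ plus a positive operator of trace $\|\varphi\|_2^2$. The left side of (17) is therefore at most $\|z\|_2+\frac12\|\varphi\|_2^2$.

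By Eq. (15),

$$
\|\hat A(\tau)U_\tau\Psi\|_2\le\eta(\tau):=\sqrt{\mathrm{Var}_\omega A(\tau)}+C\sqrt S/N .
$$

Let $J=\int\eta^2d\tau$. Since $\langle\Psi|\hat A\Psi\rangle=0$, Eq. (13) gives

$$
dz_\tau=-i\langle\hat A\Psi|\varphi_\tau\rangle\,dW-\tfrac12\langle\hat A\Psi|\hat AU_\tau\Psi\rangle\,d\tau .
$$

Unitarity implies $\|\varphi_\tau\|_2^2=-2\,\mathrm{Re}\,\mathsf Ez_\tau\le J$. The Itô isometry then gives $\|z\|_2\le J+J/2$. So the distance is at most $2J$, which is bounded by the right side of (17).

### D. The classical model

Let $\mu$ be the distribution of the state $\omega$ of Section III A. It does not depend on $\mathcal F$. Averaging Eq. (17) over $\omega$, and using Eqs. (9) and (16), we obtain

$$
\Delta_S(\rho)\le C\Big(\frac{\kappa S}N+\delta\sqrt S+\delta^2S\Big).
$$

Now take $\kappa=\kappa_*$. Then either $\kappa^2\ge m/\sqrt S$ or $\kappa^3\ge N/\sqrt S$. In both cases $\delta\sqrt S\le\epsilon$. Hence $\Delta_S\le C(\epsilon+\epsilon^2)$, and since $\Delta_S\le1$, Eq. (8) follows.

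## IV. Optimality

A classical model must attribute the observed fluctuations of an order parameter to its expectation value. In a finite grain, a nonzero expectation value costs energy, and the energy is itself a macroscopic observable. We show that this conflict accounts for the factor $\kappa_*$ in Eq. (8). All examples have $d=k=2$.

### A. Independent grains

Let the sample contain $M$ identical disjoint grains, each in the pure state $\psi$. Any remaining molecules play no role. Let $O$ and $H$ be observables of one grain, and suppose that

$$
A_0=\frac1N\sum_{b=1}^MH_b,\qquad A_s=\frac1N\sum_{b=1}^Ms_bO_b\quad(s_b=\pm1)
$$

are accessible. They span at most $M+1$ dimensions. Write $\langle\cdot\rangle$ for expectation values in $\psi$, and set $v=\langle O^2\rangle>0$.

*Suppose that $S\langle O^4\rangle\le N^2v$, and that for some $\chi>0$ every state $\omega$ of a grain obeys*

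$$
\omega(H)-\langle H\rangle\ge\omega(O)^2/\chi.\tag{18}
$$

*Then*

$$
\Delta_S\ge\frac{1-\exp(-SMv/3N^2)}{10+2\chi\sqrt S/N}.\tag{19}
$$

Let $\mu$ be a model with error $D$. We only use single measurements of coarseness $S^{-1/2}$. Define

$$
q(\omega)=\frac1{Mv}\sum_b\omega(O_b)^2,\qquad \theta=\frac{SMv}{N^2},\qquad \theta'=\frac{\sqrt SMv}{\chi N}.
$$

First measure $A_0$. By Eq. (18), $\psi$ is a ground state of $H$, so the outcome exceeds $M\langle H\rangle/N$ with probability exactly $1/2$. In the model, the mean is raised by at least $\theta'q$ standard deviations. A shift of $x\ge0$ standard deviations raises this probability by at least $\min(1,x)/3$. Therefore

$$
\mathsf E_\mu\min(1,\theta'q)\le3D.\tag{20}
$$

Next measure $A_s$, and average $\cos(\sqrt Sy)$ over the outcome and over uniformly random signs. Quantum theory gives $e^{-1/2}\langle\cos(\sqrt SO/N)\rangle^M$. The fourth-moment hypothesis implies $Sv\le N^2$, and by Taylor's theorem

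$$
0\le\langle\cos(\sqrt SO/N)\rangle\le1-Sv/3N^2 .
$$

The quantum average is thus at most $e^{-1/2}e^{-\theta/3}$.

The average of $S\,\omega(A_s)^2$ over the signs is $\theta q$. The model therefore gives at least $e^{-1/2}[1-\mathsf E_\mu\min(2,\theta q/2)]$. The two predictions differ by at most $2D$, so Eq. (20) yields

$$
1-e^{-\theta/3}\le2\sqrt e\,D+3D\max(2,\theta/2\theta')\le(10+2\theta/\theta')D .
$$

This is Eq. (19).

### B. Antiferromagnetic grains

Take a cube of $N$ spins $\frac12$ in $\mathbb Z^3$. Give weight $1/13$ to every site, and to every axis-parallel pair at distance one or two. Let all macroscopic observables be accessible.

*For large $N$ and every $1\le S\le N^{4/5}$, some state has $\Delta_S\ge c\,S^{5/6}N^{-2/3}$.*

A grain is a cube of even side $\ell$, with $L=\ell^3$ spins. Labelling the positions along each axis by $0,\ell-1,1,\ell-2,\dots$ turns it into a periodic lattice whose bonds have length at most two. On these bonds consider the Heisenberg antiferromagnet $H_{\rm AF}=\sum_{\langle xy\rangle}\vec\sigma_x\cdot\vec\sigma_y$, where $\vec\sigma=(\sigma^1,\sigma^2,\sigma^3)$ are the Pauli matrices. Let $\psi$ be its ground state and $\mathcal E_0$ its ground energy. With $(-1)^x$ the sublattice sign of the periodic lattice, put

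$$
\tilde X=\sum_x(-1)^x\sigma^1_x,\qquad \tilde Y=\sum_x(-1)^x\sigma^2_x,\qquad Z=\sum_x\sigma^3_x .
$$

We use two results of Kennedy, Lieb and Shastry [19].

1. *Néel order.* For large $\ell$, $\langle\tilde X^2\rangle\ge cL^2$.
2. *Gaussian domination.* For all real numbers $h_x$,
$$
H_{\rm AF}-\sum_{\langle xy\rangle}(h_x+h_y)(\sigma^3_x+\sigma^3_y)+\tfrac12\sum_{\langle xy\rangle}(h_x+h_y)^2\ge\mathcal E_0 .
$$

For constant $h_x=h$, the second result reads $H_{\rm AF}-12hZ+6Lh^2\ge\mathcal E_0$. Since $Z$ commutes with $H_{\rm AF}$, we may take $h=Z/L$ in each eigenspace of $Z$. This gives

$$
H_{\rm AF}-\mathcal E_0\ge6Z^2/L .
$$

From $[\tilde Y,Z]=2i\tilde X$, every state also satisfies

$$
\omega(\tilde X)^2\le\omega(\tilde Y^2)\,\omega(Z^2)\le L^2\omega(Z^2).
$$

The operators $H=H_{\rm AF}/39$ and $O=\tilde X/13$ give observables of the form (2). By the last two inequalities, they obey Eq. (18) with $\chi=L^3$.

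Choose the largest even $\ell$ with $L\le N^{1/3}S^{-1/6}$. This upper limit is at least $N^{1/5}$, so $\ell$ is large and $L\ge cN^{1/3}S^{-1/6}$. The sample holds $M\ge N/8L$ grains. Since $SL\le N$, we have $S\langle O^4\rangle\le SL^2v\le N^2v$. Finally,

$$
\chi\sqrt S/N\le1,\qquad SMv/N^2\ge cSL/N\ge cS^{5/6}N^{-2/3}.
$$

Eq. (19) now gives the claim.

### C. Squeezed grains

The intermediate regime of Eq. (1) requires fewer and larger grains.

*Let $S\ge16$, $m\ge\sqrt S$ and $\epsilon\le1$. There are weights, accessible observables spanning at most $m$ dimensions, and a state for which $\Delta_S\ge c\,\epsilon$.*

Write $\kappa=\kappa_*$. In this range $\kappa^2\sqrt S\le\min(m,N/\kappa)$. Take $M=\lfloor\kappa^2\sqrt S/4\rfloor$, and let $L$ be the largest even integer not exceeding $N/M$. Then

$$
M+1\le m,\qquad M\ge\kappa^2\sqrt S/8,\qquad ML\ge N/2,\qquad L\ge2\kappa .
$$

Give weight $1/2$ to each spin and $1/2L$ to each pair within a grain. Let $X,Y,Z$ be the sums of the Pauli matrices over a grain. Set $\gamma=1/2\kappa=\tanh\vartheta$, and

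$$
O=X/8,\qquad H=\frac1{8L}(Z+i\gamma X)^\dagger(Z+i\gamma X)=\frac{Z^2+\gamma^2X^2-2\gamma Y}{8L}.
$$

These give observables of the form (2).

Let $\psi_0$ be the symmetric state with $Z=0$, and take the squeezed state $\psi\propto e^{\vartheta Y/2}\psi_0$ of Ref. [20]. Since $e^{\vartheta Y/2}Ze^{-\vartheta Y/2}=\cosh\vartheta\,(Z+i\gamma X)$, we have $(Z+i\gamma X)\psi=0$. So $\langle H\rangle=0$, while every state has $\omega(H)\ge\gamma^2\omega(X)^2/8L$ by the Cauchy–Schwarz inequality. Eq. (18) thus holds with $\chi=\kappa^2L/2$, and $\chi\sqrt S/N\le4$.

It remains to estimate the moments. The equation for $\psi$ gives $\langle[Z,X^j]\rangle=2i\gamma\langle X^{j+1}\rangle$. For $j=1$ and $j=3$ this reads

$$
\gamma\langle X^2\rangle=\langle Y\rangle,\qquad \gamma\langle X^4\rangle=\langle3XYX+4Y\rangle\le(3L+4\gamma)\langle X^2\rangle .
$$

Since $\kappa S\le N$, the second relation gives $S\langle O^4\rangle\le S(6\kappa L+4)v/64\le N^2v$.

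In $\psi_0$ the distribution of $Y$ is symmetric, with second moment $L(L+2)/2$. In $\psi$ it is reweighted by $e^{\vartheta Y}$. The distribution of $|Y|$ is therefore reweighted by the increasing function $\cosh\vartheta|Y|$, so $\langle Y^2\rangle\ge L^2/2$. As $\vartheta\ge\gamma\ge1/L$,

$$
\langle Y\rangle=\langle Y\tanh\vartheta Y\rangle\ge\tanh(1)\,\langle Y^2\rangle/L\ge L/3 .
$$

Hence $v\ge\kappa L/96$ and $SMv/N^2\ge\epsilon/192$. Eq. (19) gives the claim.

## V. Exchangeability

Poulin asked which operations turn a generic state into an exchangeable one, that is, a mixture of states $\nu^{\otimes N}$. His aim was to extend his analysis to entangled samples. For that purpose no operation is needed.

*For uniform one-body observables, every state $\rho$ and $1\le S\le N$, there is an exchangeable state $\bar\rho$ such that*

$$
\|P_{\mathcal F}(\rho)-P_{\mathcal F}(\bar\rho)\|_{\rm TV}\le CS/N\tag{21}
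$$

*for all families of precision at most $S$.*

Here $m=d^2$, so Eq. (8) provides a model $\mu$ with error $CS/N$. Let $\nu$ be the average one-molecule marginal of $\omega$. Then $Q_{\mathcal F}(\omega)=Q_{\mathcal F}(\nu^{\otimes N})$. In the state $\nu^{\otimes N}$ every $A_j$ has variance at most $1/N$. By Eq. (17), this distribution is therefore within $CS/N$ of $P_{\mathcal F}(\nu^{\otimes N})$. We may thus take $\bar\rho=\mathsf E_\mu\,\nu^{\otimes N}$.

## VI. Consistency

A family is *consistent*, in the sense used in Ref. [1], when summing over some of the outcomes has the same effect as omitting those measurements. Classical models satisfy this sum rule exactly. The sum rule is a weaker requirement, however, and it survives to a finer scale.

*For every state and every family of precision at most $S$, with $1\le S\le N$, the sum rule holds up to $CS^2/N^2$ in total variation.*

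When its outcome is summed over, the $j$th measurement acts as the channel $\exp\{-[A_j,[A_j,\cdot\,]]/8\sigma_j^2\}$. Conditioned on the earlier outcomes, an event is described by a POVM element $E$ of the later measurements. By Eq. (15), deleting the $j$th measurement changes its probability by at most

$$
\|[A_j,[A_j,E]]\|/8\sigma_j^2\le CS/N^2\sigma_j^2 .
$$

Deleting the ignored measurements one at a time gives the claim.

Ref. [1] raises the possibility that consistency needs no coarse graining at large $N$. This is not so, even for product states. Prepare $N$ spins along the second axis, and measure $X/N$ and then $Z/N$, both with coarseness $\lambda/\sqrt N$. If its outcome is ignored, the first measurement rotates all spins about the first axis by a Gaussian angle of variance $1/N\lambda^2$.

By the central limit theorem, $\sqrt Ny_2$ tends to a centered Gaussian of variance $1+\lambda^2+\lambda^{-2}$. Without the first measurement the variance is $1+\lambda^2$. The sum rule thus fails by a fixed amount at $S\sim N$, and $\Delta_S$ is at least half of that amount. This shows that the first line of Eq. (1) is also optimal.

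## VII. Conclusion

No assumption on entanglement is needed for macroscopic observables to behave classically. For $n$ measurements of coarseness $\sigma$, histories are consistent in every state once $\sigma\gg\sqrt{n/N}$. For a fixed number of measurements, the factor $\xi$ in Poulin's criterion can therefore be dropped, and the remaining scale is optimal.

Reading the outcomes as the values of an unknown state is more demanding. It requires $\sigma\gg\sqrt n\,\sigma_*$ in the worst case, and $\sigma_*$ reaches $N^{-2/5}$ when interacting observables can be modulated freely in space. For $N=10^{20}$ and up to constants, this is $10^{-8}$ rather than $10^{-10}$.

Between the two scales there are states whose histories are consistent but cannot be explained by any distribution of physically realizable values. This is a quantum effect at a resolution coarser than $N^{-1/2}$. Unlike the violations of Refs. [8,9], it is not device independent, because it uses the requirement that the values come from a quantum state.

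Our proof treats Gaussian measurements chosen in advance, and its constants grow exponentially with $k$. It covers dynamics between measurements only when the evolved observables keep the form (2) and are counted as accessible. We do not know whether adaptive choices of observables, or general interacting dynamics, change the exponent $2/5$.

## VIII. Appendix

### A. Commutator estimates

Since $\Pi\le1$, any operators $T_\alpha$ satisfy

$$
\sum_{\alpha\beta}\Pi_{\alpha\beta}T_\alpha^\dagger T_\beta\le\sum_\alpha T_\alpha^\dagger T_\alpha.\tag{22}
$$

Take $T_\alpha=[F_\alpha,F(\mathbf h)]$. By Eq. (4) and the Cauchy–Schwarz inequality,

$$
\|\Gamma(F(\mathbf h))\|\le4\sum_\alpha w_\alpha\Big(\sum_{\beta\sim\alpha}\sqrt{w_\beta}|h_\beta|\Big)^2\le C\sum_\alpha w_\alpha\sum_{\beta\sim\alpha}h_\beta^2\le C|\mathbf h|^2 .
$$

This is the first part of Eq. (6).

The operator $[F_\alpha,[F_\beta,F_\gamma]]$ has norm at most $4\sqrt{w_\alpha w_\beta w_\gamma}$. It vanishes unless the triple is connected under $\sim$, and we write $\sum'$ for sums over connected triples. If one index is fixed, the sum of the product of the other two weights is at most $C$, by Eq. (4). Under the hypothesis of Eq. (7), it follows that

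$$
\|\mathcal D(F(\mathbf h))\|\le\frac4\kappa{\sum}'w_\alpha w_\beta\sqrt{w_\gamma}\,|h_\gamma|\le\frac C\kappa\sum_\gamma\sqrt{w_\gamma}\,|h_\gamma|\le\frac{C\sqrt N}\kappa|\mathbf h| .
$$

For an operator $B$ expanded in terms that each act on at most $4k$ molecules, let $|B|_1$ be the sum of the norms of the terms. For a unit vector $\mathbf g$ and $G=F(\mathbf g)$, Eq. (5) gives

$$
|[G,[G,A]]|_1\le\frac CN{\sum}'|g_\alpha g_\beta|\sqrt{w_\alpha w_\beta}\,w_\gamma\le\frac CN{\sum}'(g_\alpha^2w_\beta+g_\beta^2w_\alpha)w_\gamma\le\frac CN .
$$

Summing over the $r$ modes gives $|\mathcal DA|_1\le Cr/N$, which implies the second part of Eq. (6).

The terms of a macroscopic observable that touch a given molecule have total norm at most $1/N$. So if the terms of $B$ act on at most $3k$ molecules,

$$
|[A,B]|_1\le C|B|_1/N.\tag{23}
$$

In particular $\|[A,[F_\alpha,A]]\|\le C\sqrt{w_\alpha}/N^2$. Using Eqs. (22) and (23), we obtain

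$$
\Big\|\sum_i[A,[G_i,A]]^2\Big\|\le C/N^3,\qquad \|[A,\mathcal DA]\|\le Cr/N^2.\tag{24}
$$

### B. Commutators with a history

Let $G_i$ be any Hermitian operators, with $\mathcal D$ and $\Gamma$ defined as in Section II C. Write $A_i'=[G_i,A]$, $A''=\mathcal DA$, $U_i'=[G_i,U]$ and $U''=\mathcal DU$. Suppose that every observable of the family obeys

$$
\|\Gamma(A)\|\le\lambda_1^2,\qquad \Big\|\sum_i[A,A_i']^2\Big\|\le\lambda_2^2,\qquad \|A''\|\le\lambda_3,\qquad \|[A,A'']\|\le\lambda_4 .
$$

If a process satisfies $dT=(-iA\,dW-\frac12A^2d\tau)T+f\,dW+h\,d\tau$, Itô's formula gives

$$
d(U^\dagger T)=U^\dagger[f\,dW+(h+iAf)\,d\tau].
$$

Taking commutators of Eq. (13) with the $G_i$ and applying this identity yields

$$
d(U^\dagger U_i')=U^\dagger\Big(-iA_i'U\,dW+\tfrac12[A,A_i']U\,d\tau\Big),
$$

$$
d(U^\dagger U'')=-iU^\dagger\Big(2\sum_iA_i'U_i'+A''U\Big)dW+U^\dagger\Big(\sum_i[A,A_i']U_i'+\tfrac12[A,A'']U+\Gamma(A)U\Big)d\tau .
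$$

Both processes start at zero. Apply them to a unit vector $\Psi$, which may include a spectator system. We bound the $dW$ terms by the Itô isometry and the $d\tau$ terms by the triangle inequality. The total time is less than $S$, so at all times

$$
\Big(\sum_i\|U_i'\Psi\|_2^2\Big)^{1/2}\le\zeta_1:=\lambda_1\sqrt S+\lambda_2S .
$$

The $A_i'$ are anti-Hermitian, so $\|\sum_iA_i'\phi_i\|\le\lambda_1(\sum_i\|\phi_i\|^2)^{1/2}$ for any vectors $\phi_i$. The same holds for the Hermitian operators $[A,A_i']$, with $\lambda_2$. Therefore

$$
\|U''\Psi\|_2\le\zeta_2:=\sqrt S\,(2\lambda_1\zeta_1+\lambda_3)+S\,(\lambda_2\zeta_1+\lambda_4+\lambda_1^2).
$$

Let $V_i'$ and $V''$ be the maps $\Psi\mapsto U_i'\Psi$ and $\Psi\mapsto U''\Psi$ at the final time. The $G_i$ commute with $\Theta$, so

$$
\mathcal D(E)=V''^\dagger\Theta V+V^\dagger\Theta V''-2\sum_iV_i'^\dagger\Theta V_i',\qquad \|\mathcal D(E)\|\le2\zeta_2+2\zeta_1^2 .
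$$

For the modes of a projector of rank $r$, Eqs. (5), (6) and (24) allow

$$
\lambda_1=CN^{-1/2},\qquad\lambda_2=CN^{-3/2},\qquad\lambda_3=Cr/N,\qquad\lambda_4=Cr/N^2 .
$$

For $S\le N$ this gives $\zeta_1\le C\sqrt{S/N}$ and $\zeta_2\le C(S+r\sqrt S)/N$, which proves Eq. (14).

For a single macroscopic observable $G$ we have $|G|_1\le1$, and Eq. (23) allows

$$
\lambda_1=C/N,\qquad\lambda_2=\lambda_3=C/N^2,\qquad\lambda_4=C/N^3 .
$$

For $1\le S\le N$ this gives $\zeta_1\le C\sqrt S/N$ and $\zeta_2\le CS/N^2$, which proves Eq. (15).
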